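\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\YY{\mathcal Y}
\def\V{\mathsf V}
\def\M{\mathsf M}
\def\one{\mathbf 1}
\def\d{\mathrm d}
\def\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{Necessary and sufficient conditions for functional central limit theorems in Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05, 60F17; Secondary 60G55}
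\keywords{Poisson--Laguerre tessellation, extreme generators, Donsker class, Poisson embedding, decoupling}

\begin{document}

\begin{abstract}
We consider the generators of a stationary Poisson--Laguerre tessellation of $\R^d$ that lie in their own cells, and the empirical processes of their marks, without weights and with cell volumes as weights. For an arbitrary mark law, these processes satisfy a functional central limit theorem, jointly and uniformly on the real line, if and only if the negative part of the mark has a finite moment of order $d$. Under this condition, we also identify the classes of test functions over which the limit theorem holds uniformly. Among classes with a square-integrable envelope, they are exactly the Donsker classes for independent samples, up to an explicit weight in the volume-weighted case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

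In a Laguerre tessellation, space is divided among generators of different strengths, and the strength of a generator is encoded by a real mark. Such tessellations are fitted to the microstructure of foams and other materials \cite{Lau08}. In the basic random model, the generators form a stationary Poisson process with independent marks of law $\F$; see \cite{LZ08,GWL25}. A weak generator may receive no cell, so the visible marks form a biased and dependent sample. We ask when such a sample obeys Donsker's theorem.

Van der Jagt, Jongbloed and Vittorietti \cite{JJV} estimate $\F$ from the generators that lie in their own cells, which we call \emph{extreme}. Let $G_n(z)$ be the number of extreme generators in a growing window with mark at most $z$, and let $G_n^\V(z)$ be the total volume of their cells. For $d\ge2$, Bhattacharjee, Gusakova and Hirsch \cite[Theorem~2.4]{BGH} proved functional central limit theorems for these processes in the Skorokhod topology, on compact intervals where $\F$ has a bounded density. For the negative part $H_-$ of a typical mark, they require a moment of order $3d$ in the case of $G_n$ and of order greater than $11d/2$ in the case of $G_n^\V$. They leave the sharp exponents open.

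We impose no regularity on $\F$ and allow every $d\ge1$. Our results are the following.
\begin{enumerate}
\item Theorem~\ref{thm:func} shows that the pair $(G_n,G_n^\V)$ satisfies a functional central limit theorem, in the uniform norm on the whole line, if and only if $\E[H_-^d]<\infty$. Without this moment, neither process is tight at any level.
\item Theorem~\ref{thm:class} replaces half-lines by an arbitrary class of test functions. Every class that is Donsker for independent copies of the mark of an extreme generator remains Donsker in the tessellation. The converse holds for classes with a square-integrable envelope. Both statements extend to $G_n^\V$ with an explicit weight.
\item Theorem~\ref{thm:cov} gives the limiting covariances, including those between the two processes, for all square-integrable test functions.
\end{enumerate}

Apart from \cite{BGH}, the closest results concern real-valued statistics. Central limit theorems for Laguerre tessellations appear in \cite{FPY20,BG25,TY26}, and for the number of exposed seeds in birth--growth models in \cite{CQ97,BMT}. Empirical distribution functions of germ--grain processes are treated in \cite{HP08}. A generator with a very negative mark $h$ has a cell of volume about $|h|^{d/2}$ times a constant. Our moment condition is therefore the analogue of a finite second moment of the grain volume in a Boolean model; see \cite{HM99} for Gaussian limits in that setting and \cite{BDS} for heavier tails.

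The main difficulty is tightness. The proof in \cite{BGH} bounds fourth cumulants of increments, which costs moments and uses the linear order of the index set. We compare the process directly with a Poisson process of independent marks. If marks are read as birth times, then extremality is decided by the past, and the classical Poisson embedding of point processes \cite{Bro83,BM96} applies. The cell volume, however, also depends on the future. We remove this dependence by giving the generators independent signs in $\{-1,0,1\}$. The indicator that a region is empty is the conditional expectation of the product of the signs in that region, and generators of sign $1$ do not influence this product. Random selection of this kind is familiar from decoupling inequalities for $U$-statistics \cite{dlPG}. The necessity of the moment condition is proved by a small perturbation of the intensity, in the spirit of \cite{Cha19}.

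Section~\ref{sec:mod} contains the model and the results, and Section~\ref{sec:pre} collects the basic estimates. Section~\ref{sec:cov} treats covariances and finite-dimensional limits, and Section~\ref{sec:tight} treats tightness. The two converse statements are proved in Sections~\ref{sec:conv} and~\ref{sec:mom}. The embedding lemma is proved in Appendix~\ref{app}.

\section{Model definition and main results}\label{sec:mod}

We write $x=(v,h)$ and $x'=(v',h')$ for points of $\R^d\times\R$, where $d\ge1$. Lebesgue measure is denoted by $\lambda$ or $|\cdot|$, and $\kappa_d$ is the volume of the unit ball, with $\kappa_0=1$. For a measure $\nu$, we put $\nu(f):=\int f\,\d\nu$, and $f\nu$ is the measure with density $f$. The constants $c,C\in(0,\infty)$ may change between occurrences. Unless indicated otherwise, they depend only on $d$ and $\F$.

\subsection{Geometric framework and extreme points}
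Put $L(x,u):=\|u-v\|^2+h$ and $D(u,t):=\{x':L(x',u)<t\}$. The cell of $x$ with respect to a configuration $\varphi$ is
\[
C(x;\varphi):=\{u\in\R^d:\varphi(D(u,L(x,u)))=0\}.
\]
A point $x\in\varphi$ is \emph{extreme} if $v\in C(x;\varphi)$, that is, if $\varphi(D(x))=0$. The set of extreme points is $\mathcal E(\varphi)$.

\subsection{Poisson input}
Let $\F$ be a probability measure on $\R$, let $H\sim\F$, and let $\PP$ be a Poisson process with intensity measure $\Q:=\lambda\otimes\F$. We always assume $\E[H_-^{d/2}]<\infty$, which is the condition for the cells to form a tessellation \cite{LZ08,GWL25,PS26}. Then
\[
\Q(h):=\Q(D(v,h))=\kappa_d\E[(h-H)_+^{d/2}]
\]
is finite, continuous and nondecreasing, with limits $0$ and $\infty$ at $\mp\infty$. Define
\[
\G(\d h):=e^{-\Q(h)}\F(\d h),\qquad w(h):=(1+h_-)^{d/2}(1+h_+)^{-d(d-1)/2}.
\]
The norm of $L^2(\G)$ is written $\|\cdot\|_2$. After normalization, $\G$ is the law of the mark of a typical extreme generator. By Lemma~\ref{lem:geo} below, the mean cell volume of an extreme generator with mark $h$ is of order $w(h)$. Note that $w\in L^2(\G)$ if and only if $\E[H_-^d]<\infty$.

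\subsection{Empirical functionals}
Let $W_n:=nW$, where $W$ is a convex body with the origin in its interior. We study the random measures
\[
G_n:=\sum_{x\in\mathcal E(\PP),\,v\in W_n}\delta_h,\qquad
G_n^\V:=\sum_{x\in\mathcal E(\PP),\,v\in W_n}|C(x;\PP)|\,\delta_h
\]
on $\R$. For $z\in\R$, the symbols $G_n(z)$ and $G_n^\V(z)$ denote the masses of $(-\infty,z]$. For a random measure $\nu$, we write $\tilde\nu:=\nu-\E\nu$ and $\hat\nu:=\tilde\nu/\sqrt{|W_n|}$.

Both measures can be expressed through void events. Put $r:=w^{1/d}$ and, for $y\in\R^d$,
\[
D_y(x):=D(x)\cup D\big(v+r(h)y,\,h+r(h)^2\|y\|^2\big),\qquad
N_n^y:=\sum_{x\in\PP,\,v\in W_n}\one\{\PP(D_y(x))=0\}\,\delta_h.
\]
Note that $x\notin D_y(x)$. The measure $N_n^y$ records the generators whose cell contains both $v$ and $v+r(h)y$. A similar family of thinnings is used in \cite{JJV}. We have
\begin{equation}\label{eq:rep}
G_n(f)=N_n^0(f),\qquad G_n^\V(f/w)=\int_{\R^d}N_n^y(f)\,\d y.
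\end{equation}

\subsection{Main results}
We begin with the finite-dimensional distributions. Define
\begin{align}
\Gamma_{y,y'}(x,x')&:=\one\{x'\notin D_y(x),\,x\notin D_{y'}(x')\}\,e^{-\Q(D_y(x)\cup D_{y'}(x'))}-e^{-\Q(D_y(x))-\Q(D_{y'}(x'))},\notag\\
k_{y,y'}(f,g)&:=\int f(h)\Big[g(h)e^{-\Q(D_y(0,h)\cup D_{y'}(0,h))}+\int g(h')\Gamma_{y,y'}((0,h),x')\,\Q(\d x')\Big]\F(\d h).\label{eq:k}
\end{align}

\begin{theorem}[Covariance asymptotics and finite-dimensional limits]\label{thm:cov}
Assume $\E[H_-^d]<\infty$. For $f,g\in L^2(\G)$, the integrals in \eqref{eq:k} converge absolutely, and $|k_{y,y'}(f,g)|\le Ce^{-c\|y\|-c\|y'\|}\|f\|_2\|g\|_2$. The covariances and the finite-dimensional distributions of $(\hat G_n(f),\hat G_n^\V(f/w))_{f\in L^2(\G)}$ converge to those of a centered Gaussian process $(Z(f),Z^\V(f/w))_{f\in L^2(\G)}$ with
\begin{gather*}
\E[Z(f)Z(g)]=k_{0,0}(f,g),\qquad \E[Z(f)Z^\V(g/w)]=\int k_{0,y}(f,g)\,\d y,\\
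\E[Z^\V(f/w)Z^\V(g/w)]=\iint k_{y,y'}(f,g)\,\d y\,\d y'.
\end{gather*}
\end{theorem}

Let $\mathbb D$ be the space of c\`adl\`ag functions on $\R$ with finite limits at $\pm\infty$, equipped with the supremum norm. Convergence in $\mathbb D$, or in a space $\ell^\infty(\FF)$, always means weak convergence to a tight limit in the sense of \cite{vdVW}.

\begin{theorem}[Functional CLT]\label{thm:func}
The following statements are equivalent.
\begin{enumerate}
\item $\E[H_-^d]<\infty$.
\item The process $(\hat G_n(z),\hat G_n^\V(z))_{z\in\R}$ converges in $\mathbb D^2$ to a centered Gaussian process.
\item For some $z\in\R$ and some constants $a_n$, the sequence $(G_n(z)-a_n)/\sqrt{|W_n|}$ is tight, and $\F((-\infty,z])>0$.
\item Statement (3) holds with $G_n^\V$ in place of $G_n$.
\end{enumerate}
The limit in (2) is the process of Theorem~\ref{thm:cov}, evaluated at the indicators of half-lines.
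\end{theorem}

The \emph{envelope} of a class $\FF$ of functions is $\sup_{f\in\FF}|f|$. We call $\FF$ a \emph{Donsker class} if the empirical process of an independent sample from $\G/\G(\R)$ converges in $\ell^\infty(\FF)$. We write $\FF/w:=\{f/w:f\in\FF\}$, and similarly for products.

\begin{theorem}[General index classes]\label{thm:class}
Assume $\E[H_-^d]<\infty$. Let $\FF$ be a countable class of Borel functions that is bounded in $L^2(\G)$ and has a finite envelope $\Psi$.
\begin{enumerate}
\item If $\FF$ is a Donsker class, then $\hat G_n$ converges to $Z$ in $\ell^\infty(\FF)$, and $\hat G_n^\V$ converges to $Z^\V$ in $\ell^\infty(\FF/w)$.
\item Let $\Psi\in L^2(\G)$. If $\hat G_n$ converges in $\ell^\infty(\FF)$, or if $\hat G_n^\V$ converges in $\ell^\infty(\FF/w)$, then $\FF$ is a Donsker class.
\end{enumerate}
\end{theorem}

\begin{remark}[Bounded classes]
Let $\FF$ be countable and uniformly bounded, and let $\E[H_-^d]<\infty$. Then the envelope conditions hold for both $\FF$ and $w\FF$. Hence $\hat G_n$ converges in $\ell^\infty(\FF)$ if and only if $\FF$ is Donsker, and $\hat G_n^\V$ converges in $\ell^\infty(\FF)$ if and only if $w\FF$ is Donsker.
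\end{remark}

\begin{remark}[Scope]
Convergence in $\mathbb D$ implies Skorokhod convergence on every compact interval, so Theorem~\ref{thm:func} contains \cite[Theorem~2.4]{BGH}. We do not address the rates of convergence obtained in \cite{BGH}. We also do not know whether the assumption $\Psi\in L^2(\G)$ can be dropped from Theorem~\ref{thm:class}(2).
\end{remark}

\section{Preliminary results}\label{sec:pre}

To treat both statistics at once, let $\gamma$ be either $\delta_0$ or Lebesgue measure on $\R^d$, and put
\[
\xi(x):=\int\one\{\PP(D_y(x))=0\}\,\gamma(\d y),\qquad
\mu_n:=\sum_{x\in\PP,\,v\in W_n}\xi(x)\delta_h=\int N_n^y\,\gamma(\d y).
\]
By \eqref{eq:rep}, $\mu_n(f)$ equals $G_n(f)$ in the first case and $G_n^\V(f/w)$ in the second.

\subsection{Void regions}
Let $D_y^-(x)$ and $D_y^+(x)$ be the parts of $D_y(x)$ with marks $h'<h$ and $h'\ge h$, respectively. Then $D(x)\subseteq D_y^-(x)$. The \emph{section} of a set $B\subseteq\R^d\times\R$ at level $t$ is $B_t:=\{u:(u,t)\in B\}$. We abbreviate $\ell:=h+r(h)^2\|y\|^2$. Fix $b\ge1$ with $\F((-\infty,b/2])\ge1/2$, so that
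\begin{equation}\label{eq:Qlow}
\Q(t)\ge\tfrac12\kappa_d(t-b/2)_+^{d/2},\qquad t\in\R.
\end{equation}

\begin{lemma}[Size of the void regions]\label{lem:geo}
For all $x$ and $y$, the following hold.
\begin{enumerate}
\item If $h\ge b$, then $\Q(D_y^-(x))\ge\Q(h)+c\|y\|$.
\item If $h<b$, then $\Q(D_y(x))\ge\Q(\ell)\ge c\|y\|-C$.
\item If $\|y\|\le1$, then $\Q(D_y(x))\le\Q(h)+C$.
\end{enumerate}
In particular, $\E[\xi(x)]\ge ce^{-\Q(h)}$ and $\E[\xi(x)]+\E[\xi(x)^2]\le Ce^{-\Q(h)}$.
\end{lemma}

\begin{proof}
Put $u:=r(h)y$ and $\rho:=\sqrt{(h-t)_+}$. For $t<h$, the section of $D_y(x)$ is the union of two open balls. One has center $v$ and radius $\rho$, and the other has center $v+u$ and radius $\sqrt{\rho^2+\|u\|^2}$.

(1) Every line parallel to $u$ that meets the first ball contains a segment of length $\|u\|$ in the second ball and outside the first. So the second ball adds a volume of at least $\kappa_{d-1}\rho^{d-1}r(h)\|y\|$. For $t\le b/2$, we have $\rho^2\ge h/2$, and this volume is at least $c\|y\|$. Integrate over $t\le b/2$.

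(2) If $h\le0$ and $\|y\|\ge1$, then $\ell=-h_-+(1+h_-)\|y\|^2\ge\|y\|^2$. If $0<h<b$, then $\ell\ge c\|y\|^2$. Now use \eqref{eq:Qlow}.

(3) If $h\le0$, then $\ell\le1$, and the claim holds with $C=\Q(1)$. If $h>0$, then $r(h)\le1$, and the section at any level $t$ lies within distance $\rho+2r(h)$ of $v$. Moreover,
\[
(\rho+2r(h))^d-\rho^d\le Cr(h)(1+h+t_-)^{(d-1)/2}\le C(1+t_-)^{(d-1)/2},
\]
which is $\F$-integrable.

By (1) and (2), $\P(\PP(D_y(x))=0)\le Ce^{-c\|y\|}e^{-\Q(h)}$. The upper moment bounds follow by Minkowski's inequality, and the lower bound follows from (3).
\end{proof}

\subsection{Random signs}
Give the points of $\PP$ independent signs $\sigma(x)$ that are uniform on $\{-1,0,1\}$. Let $\RR$ consist of the points with sign $1$. It is a Poisson process with intensity $\Q/3$, independent of the other signed points. Define
\[
I_y(x):=\one\{\PP(D_y(x))=0\},\quad I_y^-(x):=\one\{\PP(D_y^-(x))=0\},\quad
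\theta_y(x):=I_y^-(x)\prod_{x'\in\PP\cap D_y^+(x)}\sigma(x').
\]
The signs are centered, and $x\notin D_y(x)$. Therefore,
\begin{equation}\label{eq:sign}
\E[\theta_y(x)\mid\PP]=I_y(x),\qquad\text{and}\qquad 3\,\E[\one\{x\in\RR\}\theta_y(x)\mid\PP]=I_y(x)\quad\text{for }x\in\PP.
\end{equation}
The purpose of this construction is the following property: \emph{given the signed points outside $\RR$, the variable $\theta_y(x)$ depends on $\RR$ only through points with marks smaller than $h$.}

Let $U_y(h)$, $U_y^-(h)$ and $U_y^\circ(h)$ be the integrals over $v\in W_n$ of $I_y(v,h)$, $I_y^-(v,h)$ and $|\theta_y(v,h)|$, respectively.

\begin{lemma}[Vacant volumes]\label{lem:vac}
Assume $\E[H_-^d]<\infty$. Then
\[
\E[U(h)]+\Var(U(h))\le Ce^{-c\|y\|}e^{-\Q(h)}|W_n|
\]
for $U\in\{U_y,U_y^\circ\}$ and all $h$, and for $U=U_y^-$ and $h\ge b$.
\end{lemma}

\begin{proof}
Fix $h$ and $y$. In each case, the integrand at $v$ is the indicator that the signed Poisson process has no point in a set $A^v$. This set contains $D_y^-(v,h)$ with all signs and is contained in $D_y(v,h)$ with all signs. For $U_y$ and $U_y^\circ$, it also contains $D_y^+(v,h)$ with sign $0$. Let $\bar\Q$ be the intensity measure of the signed process, and put $O(v):=\Q(D_y(0,h)\cap D_y(v,h))$. The covariance of the integrands at $0$ and $v$ is $e^{-\bar\Q(A^0\cup A^v)}(1-e^{-\bar\Q(A^0\cap A^v)})$. Hence
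\[
\E[U(h)]=|W_n|e^{-\bar\Q(A^0)},\qquad \Var(U(h))\le|W_n|\int e^{-\bar\Q(A^0\cup A^v)}\min\{1,O(v)\}\,\d v.
\]
By Fubini's theorem and the moment assumption,
\begin{equation}\label{eq:overlap}
\int O(v)\,\d v=\int|D_y(0,h)_t|^2\,\F(\d t)\le4\kappa_d^2\,\E[(\ell-H)_+^d]\le C(1+\ell_+)^d.
\end{equation}

If $h<b$, then $\bar\Q(A^0)\ge\Q(\ell)/3$. By \eqref{eq:Qlow} and Lemma~\ref{lem:geo}(2), we have $(1+\ell_+)^de^{-\Q(\ell)/3}\le Ce^{-\Q(\ell)/4}\le Ce^{-c\|y\|}$. This suffices, because $\Q(h)\le\Q(b)$.

Let $h\ge b$. Lemma~\ref{lem:geo}(1) gives $\bar\Q(A^0)\ge\Q(h)+c\|y\|$, which bounds the mean. For two balls of radius $\rho$ with centers $0$ and $v$, the difference has volume at least $\kappa_{d-1}(\rho/2)^{d-1}\min\{\|v\|,\rho\}$. Applying this to the sections at levels $t\le b/2$, we get
\[
\bar\Q(A^0\cup A^v)\ge\Q(D(0,h)\cup D(v,h))\ge\Q(h)+c\min\{\|v\|,\sqrt h\}.
\]
Average the two lower bounds, and split the integral at $\|v\|=\sqrt h$. This gives
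\[
\Var(U(h))\le|W_n|e^{-\Q(h)-c\|y\|}\Big(\int e^{-c\|v\|}\,\d v+Ce^{-c\sqrt h}(1+h+\|y\|^2)^d\Big),
\]
and the claim follows after decreasing $c$.
\end{proof}

By \eqref{eq:sign}, we have $\tilde N_n^y=M_n^y+J_n^y$, where
\begin{equation}\label{eq:dec}
M_n^y(f):=3\,\E\Big[\int_{W_n\times\R}\theta_y(x)f(h)\,\tilde\RR(\d x)\Bigm|\PP\Big],\qquad
J_n^y(f):=\int f\,(U_y-\E U_y)\,\d\F.
\end{equation}

\begin{lemma}[Variance bound]\label{lem:var}
Assume $\E[H_-^d]<\infty$. Then
\[
\E\Big[\sup_{\|f\|_2\le1}J_n^y(f)^2\Big]\le Ce^{-c\|y\|}|W_n|,\qquad
\Var(N_n^y(f))\le Ce^{-c\|y\|}|W_n|\,\|f\|_2^2.
\]
In particular, $\Var(\mu_n(f))\le C|W_n|\,\|f\|_2^2$.
\end{lemma}

\begin{proof}
The supremum equals $\int(U_y-\E U_y)^2e^{\Q}\,\d\F$, so the first bound follows from Lemma~\ref{lem:vac}. Condition on the signed points outside $\RR$, and order the points of $\RR$ by their marks, breaking ties at random. Then $\theta_y$ is predictable. Jensen's inequality and the It\^o isometry give $\E[M_n^y(f)^2]\le3\int f^2\,\E[U_y^\circ]\,\d\F$, and Lemma~\ref{lem:vac} applies again. The last assertion follows by Minkowski's inequality.
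\end{proof}

\subsection{Poisson empirical processes}
All classes below are countable subsets of $L^2(\G)$, and $\|\nu\|_\HH:=\sup_{f\in\HH}|\nu(f)|$. For a Poisson process $\Pi$ on $\R$ with finite intensity measure $\nu$, put $\Phi(\nu,\HH):=\E\|\tilde\Pi\|_\HH$. Jensen's inequality, applied to an independent superposition and to an independent thinning, gives
\begin{equation}\label{eq:mono}
\Phi(\nu',a\HH)\le\Phi(\nu,\HH)\qquad\text{for measures }\nu'\le\nu\text{ and functions }0\le a\le1.
\end{equation}
We write
\[
\phi_\HH(s):=s^{-1/2}\Phi(s\G,\HH),\qquad\phi^*(\HH):=\limsup_{s\to\infty}\phi_\HH(s).
\]
By \eqref{eq:mono}, the upper limit may be taken along $s=|W_n|$. If $\HH$ has an envelope $\Psi\in L^1(\G)$, then $\phi_\HH(s)\le2\sqrt s\,\G(\Psi)$, so $\phi_\HH$ is bounded on bounded intervals. The one-dimensional central limit theorem gives
\begin{equation}\label{eq:radius}
\sup_{f\in\HH}\|f\|_2\le2\phi^*(\HH).
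\end{equation}

A \emph{difference class} $\DD$ of $\FF$ is obtained from a finite partition of $\FF$ by collecting all $f-g$ with $f$ and $g$ in the same part. Refining the partition makes $\DD$ smaller. We use the following criterion \cite[Theorems~1.5.4 and~1.5.6]{vdVW}. If the finite-dimensional distributions of linear processes $X_n\in\ell^\infty(\FF)$ converge, then $X_n$ converges in $\ell^\infty(\FF)$ if and only if
\begin{equation}\label{eq:crit}
\text{for every $\e>0$ there is a difference class $\DD$ with }\limsup_{n\to\infty}\P(\|X_n\|_\DD>\e)<\e.
\end{equation}
The next lemma is the Poisson form of a standard characterization.

\begin{lemma}[Donsker classes]\label{lem:donsker}
A class $\FF$ as in Theorem~\ref{thm:class} is Donsker if and only if $\inf_\DD\phi^*(\DD)=0$. In this case, $t^2\G(\Psi>t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $H_1,H_2,\dots$ be independent with law $\bar\G:=\G/\G(\R)$, and put $e_\DD(j):=\E\|\sum_{i\le j}(\delta_{H_i}-\bar\G)\|_\DD$. This is nondecreasing in $j$. By \cite[Corollaries~2.3.12 and~2.3.13]{vdVW} and \eqref{eq:crit}, $\FF$ is Donsker if and only if $\inf_\DD\limsup_je_\DD(j)/\sqrt j=0$. In that case, $\FF$ is totally bounded in $L^2(\G)$ and $t^2\G(\Psi>t)\to0$. Let $N$ be Poisson with mean $s\G(\R)$. Then $\tilde\Pi=\sum_{i\le N}(\delta_{H_i}-\bar\G)+(N-\E N)\bar\G$, and the last term is $\E[\tilde\Pi\mid N]$. Hence
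\[
\tfrac12\E[e_\DD(N)]\le\Phi(s\G,\DD)\le\E[e_\DD(N)]+\sqrt s\sup_{f\in\DD}\|f\|_2,
\]
so the two conditions are equivalent.
\end{proof}

\section{Covariance asymptotics: proof of Theorem~\ref{thm:cov}}\label{sec:cov}

\subsection{Covariances}
Put $\omega_n(v'):=|W_n\cap(W_n-v')|/|W_n|$, so that $0\le\omega_n\le1$ and $\omega_n\to1$ pointwise. The Mecke formula \cite[Theorem~4.4]{LP17} and stationarity give
\begin{equation}\label{eq:mecke}
\begin{aligned}
\Cov(\hat N_n^y(f),\hat N_n^{y'}(g))={}&\int f(h)g(h)e^{-\Q(D_y(0,h)\cup D_{y'}(0,h))}\,\F(\d h)\\
&+\iint f(h)g(h')\,\Gamma_{y,y'}((0,h),x')\,\omega_n(v')\,\Q(\d x')\F(\d h).
\end{aligned}
\end{equation}
By linearity, we may assume $f,g\ge0$. Write $\Gamma_{y,y'}=\Gamma^1-\Gamma^2$, where
\[
\Gamma^1:=\Cov(I_y(x),I_{y'}(x'))\ge0,\qquad
\Gamma^2:=\one\{x'\in D_y(x)\text{ or }x\in D_{y'}(x')\}\,e^{-\Q(D_y(x)\cup D_{y'}(x'))}\ge0.
\]
The contribution of $\Gamma^1$ to \eqref{eq:mecke} is $\E[J_n^y(f)J_n^{y'}(g)]/|W_n|$. By Lemma~\ref{lem:var}, both this contribution and the left-hand side are bounded in $n$. Hence so is the contribution of $\Gamma^2$. Fatou's lemma now shows that \eqref{eq:k} converges absolutely. By dominated convergence, \eqref{eq:mecke} tends to $k_{y,y'}(f,g)$. Lemma~\ref{lem:var} bounds \eqref{eq:mecke} by $Ce^{-c\|y\|-c\|y'\|}\|f\|_2\|g\|_2$. This proves the bound on $k_{y,y'}$ and allows us to integrate the limit in $y$ and $y'$.

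\subsection{Gaussian limits}
By the Cram\'er--Wold device, it suffices to prove asymptotic normality of
\[
S_n:=\hat N_n^0(f)+\int\hat N_n^y(g)\,\d y,\qquad f,g\in L^2(\G).
\]
For this, it is enough to approximate $S_n$ in $L^2(\P)$, uniformly in $n$, by sequences that are asymptotically normal with converging variances. By Lemma~\ref{lem:var}, we may therefore assume that $f$ and $g$ are bounded and supported in $[-K,K]$, and that $y$ ranges over $\|y\|\le K$.

Define $N_n^{y,j}$ as $N_n^y$, but with $D_y(x)$ replaced by $D_y(x)\cap\{h'\ge-j\}$. Expand the variance of $\hat N_n^{y,j}(g)-\hat N_n^y(g)$ into four covariances. Each has the form \eqref{eq:mecke}, with a kernel that converges pointwise to $\Gamma_{y,y}$ as $j\to\infty$. All these kernels are bounded in absolute value by
\[
\one\{x'\in D_y(x)\}+\one\{x\in D_y(x')\}+\Q(D_y(x)\cap D_y(x')).
\]
As in \eqref{eq:overlap}, the integral of this function over $v'$ is bounded, uniformly for $|h|,|h'|,\|y\|\le K$. The diagonal terms also have a common limit. By dominated convergence, $\sup_n\Var(\hat N_n^{y,j}(g)-\hat N_n^y(g))$ tends to $0$, boundedly in $\|y\|\le K$. The same applies to $f$, so we may replace $N_n^y$ by $N_n^{y,j}$ in $S_n$.

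After this replacement, $\sqrt{|W_n|}\,S_n$ is a sum of $O(|W_n|)$ centered variables, one for each unit lattice cube meeting $W_n$. They have a bounded range of dependence and uniformly bounded third moments. The variance of $S_n$ converges, again by \eqref{eq:mecke}. If the limit is positive, then the central limit theorem for dependency graphs of bounded degree \cite[Theorem~2.7]{CS04} applies. Otherwise, $S_n\to0$ in $L^2(\P)$. \qed

\section{Tightness: proof of Theorem~\ref{thm:class}(1)}\label{sec:tight}

In this section and the next, we assume $\E[H_-^d]<\infty$. Tightness follows from a comparison with the Poisson process.

\begin{proposition}[Upper comparison]\label{pr:upper}
Let $\HH$ have a finite envelope $\Psi$ with $t^2\G(\Psi>t)\to0$. Then
\[
\limsup_{n\to\infty}\E\|\hat\mu_n\|_\HH\le C\phi^*(\HH).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:class}(1)]
Difference classes have envelope at most $2\Psi$. By Lemma~\ref{lem:donsker} and Proposition~\ref{pr:upper}, $\inf_\DD\limsup_n\E\|\hat\mu_n\|_\DD=0$. This gives \eqref{eq:crit}, and Theorem~\ref{thm:cov} identifies the limit.
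\end{proof}

The proof of the proposition uses the first part of the next lemma. The second part is needed in Section~\ref{sec:conv}.

\begin{lemma}[Poisson embedding]\label{lem:emb}
Let $\RR$ be a Poisson process with intensity $\alpha\Q$, where $\alpha>0$. Let $\theta(x)\in\{0,1\}$ and $\zeta(x)\ge0$ be measurable functions of $x$ and of the points of $\RR$ with marks smaller than $h$. Suppose that $\zeta(x)=0$ whenever $\theta(x)=0$. Put
\[
T:=\sum_{x\in\RR,\,v\in W_n}\theta(x)\delta_h,\qquad U(h):=\int_{W_n}\theta(v,h)\,\d v,
\]
and define $T^\zeta$ and $Y(h)$ in the same way from $\zeta$. Let $m:\R\to(0,\infty)$ be bounded and measurable. Let $\HH$ have an envelope $\Psi$ such that $\Psi(m+\E U+\E Y)\in L^1(\F)$.
\begin{enumerate}
\item We have
\[
\E\|T-\alpha U\F\|_\HH\le\Phi(\alpha m\F,\HH)+2\alpha\int\Psi\,\E[(U-m)_+]\,\d\F.
\]
\item If $\alpha=1$ and $a:=\E[Y]/m$, then
\[
\Phi(m\F,a\HH)\le\E\|\tilde T^\zeta\|_\HH+2\int\Psi\big(\E|Y-\E Y|+a\,\E[(U-m)_+]\big)\,\d\F.
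\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
We may assume $\phi^*(\HH)<\infty$, so that $\phi_\HH$ is bounded. Fix $y$. By Lemma~\ref{lem:vac}, there are constants $c_0,C_0$ such that, with $\tau:=e^{-c_0\|y\|}$ and $m(h):=C_0\tau|W_n|e^{-\Q(h)}$, both the mean and the variance of $U_y^\circ(h)$ are at most $\tau m(h)/2$. Since $(s-m/2)_+\le s^2/(2m)$ for all $s\in\R$,
\begin{equation}\label{eq:excess}
\E[(U_y^\circ-m)_+]\le\min\Big\{\E[U_y^\circ],\frac{\Var(U_y^\circ)}{2m}\Big\}\le C\tau\min\{1,|W_n|e^{-\Q}\}.
\end{equation}

Write $\theta_y=\one\{\theta_y=1\}-\one\{\theta_y=-1\}$ in \eqref{eq:dec}. Conditionally on the signed points outside $\RR$, Lemma~\ref{lem:emb}(1) applies to each of the two indicators, with $\alpha=1/3$ and $\zeta=0$. In both cases, $U\le U_y^\circ$. Jensen's inequality and \eqref{eq:excess} yield
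\[
\E\|M_n^y\|_\HH\le6\,\Phi\big(\tfrac13C_0\tau|W_n|\G,\HH\big)+C\tau R_n,\qquad R_n:=\int\Psi\min\{1,|W_n|e^{-\Q}\}\,\d\F.
\]
Adding the bound on $J_n^y$ from Lemma~\ref{lem:var}, we obtain
\[
\E\|\hat N_n^y\|_\HH\le Ce^{-c\|y\|}\Big(\phi_\HH\big(\tfrac13C_0\tau|W_n|\big)+\sup_{f\in\HH}\|f\|_2+\frac{R_n}{\sqrt{|W_n|}}\Big).
\]
With $t:=\sqrt{|W_n|}$, we have
\[
R_n/t\le\int\min\{\Psi/t,1\}\,\d\F+t\,\G(\Psi\one\{\Psi>t\}).
\]
The first term tends to $0$ because $\Psi$ is finite, and the second because $t^2\G(\Psi>t)\to0$. Integrate with respect to $\gamma(\d y)$, and use Fatou's lemma and \eqref{eq:radius}.
\end{proof}

\section{Necessity of the Donsker property: proof of Theorem~\ref{thm:class}(2)}\label{sec:conv}

We assume that $\hat\mu_n$ converges in $\ell^\infty(\FF)$ and that $\Psi\in L^2(\G)$. We first pass to convergence in mean, and then treat marks below and above a level $K$ separately. Write $\one_{\le K}$ and $\one_{>K}$ for the indicators of $(-\infty,K]$ and $(K,\infty)$.

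\begin{proposition}[Equicontinuity in mean]\label{pr:mean}
We have $\sup_n\E\|\hat\mu_n\|_\FF<\infty$ and $\inf_\DD\limsup_n\E\|\hat\mu_n\|_\DD=0$.
\end{proposition}

\begin{proposition}[Marks bounded above]\label{pr:bulk}
For every $K$, we have $\inf_\DD\phi^*(\one_{\le K}\DD)=0$.
\end{proposition}

\begin{proposition}[Large marks]\label{pr:tail}
There is $K_0=K_0(d,\F)$ such that the following holds. If the functions in a class $\HH$ vanish on $(-\infty,K_0]$ and have envelope $\Psi_\HH\in L^2(\G)$, then
\[
\phi^*(\HH)\le C\limsup_{n\to\infty}\E\|\hat\mu_n\|_\HH+C\|\Psi_\HH\|_2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:class}(2)]
Let $K\ge K_0$. Apply Proposition~\ref{pr:tail} to $\one_{>K}\DD$ and Proposition~\ref{pr:upper} to $\one_{\le K}\DD$. With the triangle inequality, this gives
\[
\phi^*(\DD)\le C\phi^*(\one_{\le K}\DD)+C\limsup_{n\to\infty}\E\|\hat\mu_n\|_\DD+C\|\Psi\one_{>K}\|_2.
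\]
By Propositions~\ref{pr:mean} and~\ref{pr:bulk}, a common refinement of two partitions makes the first two terms arbitrarily small. Letting $K\to\infty$, we get $\inf_\DD\phi^*(\DD)=0$, and Lemma~\ref{lem:donsker} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:mean}}
Give the points of $\PP$ independent uniform time stamps in $[0,1]$, and let $\E_s$ denote conditional expectation given the points stamped before $s$. For square-integrable $S=S(\PP)$, put $\nabla_xS:=S(\PP+\delta_x)-S(\PP)$. By \cite[Theorem~1.5]{LP11},
\begin{equation}\label{eq:LP}
\Var(S)=\int_0^1\!\int\E\big[(\E_s[\nabla_xS])^2\big]\,\Q(\d x)\,\d s.
\end{equation}
Take $S:=\|\tilde\mu_n\|_\DD$, which is square integrable because $\mu_n(\Psi)$ is. Inserting $x$ adds the atom $\one\{v\in W_n\}\xi(x)\delta_h$ to $\mu_n$ and subtracts a nonnegative measure. The $\Psi$-integral of that measure is $\one\{v\in W_n\}\xi(x)\Psi(h)-\nabla_x\mu_n(\Psi)$. Hence
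\[
|\nabla_xS|\le4\,\one\{v\in W_n\}\xi(x)\Psi(h)-2\nabla_x\mu_n(\Psi).
\]
Apply \eqref{eq:LP} to both $S$ and $\mu_n(\Psi)$. By Lemmas~\ref{lem:geo} and~\ref{lem:var},
\[
\Var(S)\le32|W_n|\int\Psi(h)^2\,\E[\xi(0,h)^2]\,\F(\d h)+8\Var(\mu_n(\Psi))\le C|W_n|\,\|\Psi\|_2^2.
\]
Thus, the variance of $\|\hat\mu_n\|_\DD$ is bounded uniformly in $n$ and $\DD$.

For $\e<1/2$, choose $\DD$ as in \eqref{eq:crit}. For large $n$, the median of $\|\hat\mu_n\|_\DD$ is at most $\e$. So its second moment is at most a constant $A$ that does not depend on $\e$. The Cauchy--Schwarz inequality gives $\E\|\hat\mu_n\|_\DD\le\e+\sqrt{A\e}$ for large $n$, which proves the second assertion. The first follows by choosing one function from each part of the partition and using Lemma~\ref{lem:var}. \qed

\subsection{Proof of Proposition~\ref{pr:bulk}}
We average out the locations. Let $\M$ be the point process of the marks of all points of $\PP$ in $W_n\times\R$. It is Poisson with intensity $|W_n|\F$. Put
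\[
a(h):=\E[\xi(0,h)],\qquad \rho(h,\M):=\E\Big[\frac1{|W_n|}\int_{W_n}\xi(v,h)\,\d v\Bigm|\M\Big]-a(h).
\]
For bounded measurable $\chi$, the Mecke formula for $\PP$ gives
\[
\E[\mu_n(f)\chi(\M)]=|W_n|\int f(h)\,\E\big[(a(h)+\rho(h,\M))\chi(\M+\delta_h)\big]\,\F(\d h).
\]
By the Mecke formula for $\M$, this means that
\[
\E[\tilde\mu_n(f)\mid\M]=\tilde\M(af)+\int f(h)\rho(h,\M-\delta_h)\,\M(\d h).
\]
By Lemma~\ref{lem:vac} and Minkowski's inequality, $\E[\rho(h,\M)^2]\le Ce^{-\Q(h)}/|W_n|$. Hence
\[
\E\int\rho(h,\M-\delta_h)^2e^{\Q(h)}\,\M(\d h)\le C.
\]
For $\HH=\FF$ or $\HH=\DD$, Jensen's inequality and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:avg}
\Phi(|W_n|\F,a\HH)\le\E\|\tilde\mu_n\|_\HH+C\Big(\E\sup_{f\in\HH}\M(f^2e^{-\Q})\Big)^{1/2}.
\end{equation}
The expectation in the last term is at most $4|W_n|\,\|\Psi\|_2^2$. Together with Proposition~\ref{pr:mean}, this yields
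\begin{equation}\label{eq:bdd}
\Phi(|W_n|\F,a\FF)=O(\sqrt{|W_n|}).
\end{equation}
We use \eqref{eq:bdd} twice to improve the bound on the last term of \eqref{eq:avg}.

First, by the multivariate central limit theorem, the isonormal Gaussian process on $L^2(\F)$ has uniformly bounded expected maxima over finite subsets of $a\FF$. By Sudakov's minoration \cite[Theorem~3.18]{LT}, $a\FF$ is totally bounded in $L^2(\F)$. Lemma~\ref{lem:geo} gives $a\ge ce^{-\Q(j)}$ on $(-\infty,j]$, and $\|\Psi\one_{>j}\|_2\to0$ as $j\to\infty$. So $\FF$ is totally bounded in $L^2(\G)$.

Second, let $A_j:=\{h\le j:\Psi(h)\le j\}$. For $f\in\DD$, we have $(f^2e^{-\Q}\one_{A_j})(h)=\psi_h(a(h)f(h))$, where
\[
\psi_h(s):=\one_{A_j}(h)e^{-\Q(h)}\min\{s^2/a(h)^2,4j^2\}.
\]
These functions vanish at $0$ and are Lipschitz with a constant that does not depend on $h$. Attaching independent symmetric signs $\pm1$ to the points of $\M$ produces a difference of two independent Poisson processes with intensity $|W_n|\F/2$. The expected norm of this difference over any class lies between $\frac12\Phi(|W_n|\F,\cdot)$ and $2\Phi(|W_n|\F,\cdot)$. The contraction principle \cite[Theorem~4.12]{LT} and \eqref{eq:bdd} therefore give
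\[
\E\sup_{f\in\DD}|\tilde\M(f^2e^{-\Q}\one_{A_j})|=O(\sqrt{|W_n|})
\]
for each $j$. The complement of $A_j$ contributes at most $4|W_n|\,\|\Psi\one_{A_j^c}\|_2^2$ to $\E\sup_{f\in\DD}\M(f^2e^{-\Q})$. Letting first $n\to\infty$ and then $j\to\infty$, we obtain
\[
\limsup_{n\to\infty}|W_n|^{-1}\E\sup_{f\in\DD}\M(f^2e^{-\Q})\le\sup_{f\in\DD}\|f\|_2^2.
\]

Finally, \eqref{eq:mono} gives $\Phi(|W_n|\G,\one_{\le K}\DD)\le Ce^{\Q(K)}\Phi(|W_n|\F,a\DD)$. Hence \eqref{eq:avg} implies
\[
\phi^*(\one_{\le K}\DD)\le Ce^{\Q(K)}\Big(\limsup_{n\to\infty}\E\|\hat\mu_n\|_\DD+\sup_{f\in\DD}\|f\|_2\Big).
\]
By Proposition~\ref{pr:mean} and total boundedness, the right-hand side can be made arbitrarily small. \qed

\subsection{Proof of Proposition~\ref{pr:tail}}
A generator with a large mark rarely loses volume to a later generator. This lets us replace $\mu_n$ by a version that depends only on the past. Let $K_0\ge b$ and $\pi_0:=\F((K_0,\infty))$. We may assume $\pi_0>0$. The constants below do not depend on $K_0$, and only marks $h>K_0$ matter. Put
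\[
\zeta(x):=\one\{h>K_0\}\int I_y^-(x)\,\gamma(\d y),\qquad\mu_n^-:=\sum_{x\in\PP,\,v\in W_n}\zeta(x)\delta_h.
\]

We first compare $\mu_n^-$ with $\mu_n$. Put $\bar U_y:=U_y^--U_y$. By \eqref{eq:sign}, for $f\in\HH$,
\begin{equation}\label{eq:rem}
(\tilde\mu_n^--\tilde\mu_n)(f)=\int\Big(3\,\E\Big[\int_{W_n\times\R}(I_y^--\theta_y)(x)f(h)\,\tilde\RR(\d x)\Bigm|\PP\Big]+\int f(\bar U_y-\E\bar U_y)\,\d\F\Big)\gamma(\d y).
\end{equation}
Since $r(h)\le1$, the sections of $D_y^+(x)$ have volume at most $\kappa_d\|y\|^d$. Thus $\Q(D_y^+(x))\le\kappa_d\|y\|^d\pi_0$. Lemmas~\ref{lem:geo}(1) and~\ref{lem:vac} give
\[
\E[\bar U_y(h)]\le m_y(h):=C\pi_0e^{-c\|y\|}|W_n|e^{-\Q(h)},\qquad\Var(\bar U_y(h))\le Ce^{-c\|y\|}|W_n|e^{-\Q(h)}.
\]
Both $\E[(\bar U_y-m_y)_+]$ and $\E|\bar U_y-\E\bar U_y|$ are at most the standard deviation of $\bar U_y$. Also, $\int\Psi_\HH e^{-\Q/2}\,\d\F\le\|\Psi_\HH\|_2$.

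The variable $I_y^--\theta_y$ takes values in $\{0,1,2\}$. It is the sum of the indicators of $\{I_y^--\theta_y\ge1\}$ and $\{I_y^--\theta_y=2\}$, and both are bounded by $I_y^--I_y$. Apply Lemma~\ref{lem:emb}(1) to each indicator, with $m=m_y$ and conditionally on the signed points outside $\RR$. Then \eqref{eq:rem} yields
\begin{equation}\label{eq:rem2}
\E\|\hat\mu_n^--\hat\mu_n\|_\HH\le C\sqrt{\pi_0}\int e^{-c\|y\|}\phi_\HH\big(C\pi_0e^{-c\|y\|}|W_n|\big)\,\gamma(\d y)+C\|\Psi_\HH\|_2.
\end{equation}

Next, apply Lemma~\ref{lem:emb}(2) to the process $\PP$, with $\theta=I_0$, the above $\zeta$, and $m=\E[U_0]=|W_n|e^{-\Q}$. On $(K_0,\infty)$, we have $c\le a\le C$ by Lemma~\ref{lem:geo}. By Lemma~\ref{lem:vac}, both $U$ and $Y$ have variance at most $Cm$. Using \eqref{eq:mono} to remove $a$, we get $\phi_\HH(|W_n|)\le C\,\E\|\hat\mu_n^-\|_\HH+C\|\Psi_\HH\|_2$. Together with \eqref{eq:rem2}, this gives
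\begin{equation}\label{eq:boot}
\phi_\HH(|W_n|)\le A_n+C\sqrt{\pi_0}\int e^{-c\|y\|}\phi_\HH\big(C\pi_0e^{-c\|y\|}|W_n|\big)\,\gamma(\d y),
\end{equation}
where $A_n:=C\,\E\|\hat\mu_n\|_\HH+C\|\Psi_\HH\|_2$. We may assume that $(A_n)$ is bounded.

Choose $K_0$ so large that the constants in \eqref{eq:boot} satisfy $C\pi_0\le1$ and $C\sqrt{\pi_0}\int e^{-c\|y\|}\gamma(\d y)\le2^{-d-1}$. For $n\ge2$ and $|W_{n-1}|\le s\le|W_n|$, \eqref{eq:mono} gives $\phi_\HH(s)\le2^d\phi_\HH(|W_n|)$. So the finite numbers $F_n:=\sup_{s\le|W_n|}\phi_\HH(s)$ satisfy $F_n\le F_1+2^d\sup_jA_j+F_n/2$. Hence $\phi_\HH$ is bounded. Fatou's lemma in \eqref{eq:boot} now gives $\phi^*(\HH)\le\limsup_nA_n+\phi^*(\HH)/2$, as required. \qed

\section{The moment condition: proof of Theorem~\ref{thm:func}}\label{sec:mom}

\subsection{Sufficiency}
Assume (1), so that $w\in L^2(\G)$. The functions $\one_{\le z}$ and $w\one_{\le z}$ with rational $z$ form a Donsker class, since this class is covered by $O(\e^{-2})$ brackets of size $\e$ in $L^2(\G)$ \cite[Theorem~2.5.6]{vdVW}. By Theorem~\ref{thm:class}(1), both processes converge in the space of bounded functions on the rationals. Tightness of the two components implies joint tightness, so the convergence is joint by Theorem~\ref{thm:cov}. Restriction to the rationals maps $\mathbb D$ isometrically onto a closed subspace, and (2) follows. Clearly, (2) implies (3) and (4).

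\subsection{Necessity}
Assume $\E[H_-^d]=\infty$, and fix $z\in\R$. Constants may now depend on $z$. We add a few generators with very negative marks. This changes the law of $\PP$ only slightly, but moves both statistics by a large multiple of $\sqrt{|W_n|}$.

Put $V(t):=\kappa_d|t|^{d/2}$. For $K'>K>1+|z|$ and $\eta\in(0,1]$, define
\[
\Lambda^2:=\int_{[-K',-K]}V^2\,\d\F,\qquad\nu:=\Lambda^{-1}V\one_{[-K',-K]}\F,\qquad\e:=\frac{\eta}{\sqrt{|W_n|}}.
\]
For fixed $K$, we have $\Lambda\to\infty$ as $K'\to\infty$, and we only consider $K'$ with $\Lambda>0$. Let $\YY$ be an independent Poisson process with intensity $\e\Q'$, where $\Q':=\lambda|_{W_n}\otimes\nu$. The likelihood ratio of $\PP+\YY$ with respect to $\PP$ has second moment
\[
\exp\big(\e^2|W_n|\,\F((\d\nu/\d\F)^2)\big)=e^{\eta^2}.
\]
Hence the total variation distance between their laws is at most $\frac12(e^{\eta^2}-1)^{1/2}\le\eta$. Let $\Delta$ be either
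\[
G_n(z;\PP)-G_n(z;\PP+\YY)\qquad\text{or}\qquad G_n^\V(z;\PP+\YY)-G_n^\V(z;\PP),
\]
and put $s_n:=\e|W_n|\nu(V)=\eta\Lambda\sqrt{|W_n|}$.

\begin{lemma}[Effect of the added generators]\label{lem:shift}
There are $K,c,C$, not depending on $K'$ or $\eta$, such that $\E[\Delta]\ge cs_n$ and $\E[\Delta_+^2]\le Cs_n^2$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}[Proof that (3) and (4) fail]
By Lemma~\ref{lem:shift} and the Paley--Zygmund inequality, $\P(\Delta>cs_n/2)\ge p_0$ for large $n$, where $p_0>0$ does not depend on $K'$ or $\eta$. Take $\eta:=p_0/4$. Suppose that the statistic under consideration satisfies the tightness statement. Then there is $A$ such that it lies within $A\sqrt{|W_n|}$ of $a_n$ with probability at least $1-p_0/4$, for all $n$. For $\PP+\YY$, the same holds with probability at least $1-p_0/2$. Thus $\P(|\Delta|>2A\sqrt{|W_n|})\le3p_0/4$. This is a contradiction once $K'$ is so large that $c\eta\Lambda/2>2A$.
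\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
\emph{Second moment.} Put $A_x:=\one\{\PP(D(x))=0\}|C(x;\PP)|$. Adding points can only shrink cells and destroy extremality. Therefore, $\Delta\le\sum_{x\in\YY}\Xi(x)$, where $\Xi(x):=A_x$ in the weighted case and $\Xi(x):=\#\{x'\in\PP:h'\le z,\,x\in D(x')\}$ in the unweighted case. For $t\le-K$, we have $\E[\Xi(v,t)^2]\le CV(t)^2$. In the weighted case, this follows from Lemma~\ref{lem:geo}. In the unweighted case, $\Xi(v,t)$ is Poisson with mean at most $\kappa_d(z-t)^{d/2}$. Conditioning on $\PP$ and using Minkowski's inequality, we get
\[
\E[\Delta_+^2]\le Cs_n^2+C\e|W_n|\nu(V^2),
\]
and the last term is $o(s_n^2)$ as $n\to\infty$.

\emph{First moment, unweighted case.} By the Mecke formula,
\[
\E[\Delta]\ge\int_{W_n\times(-\infty,z]}e^{-\Q(h)}\big(1-e^{-\e\Q'(D(x))}\big)\,\Q(\d x)-\e|W_n|\nu(\R).
\]
If $h\le z$ and $v\in W_n$ has distance more than $\sqrt{z+K'}$ from $\partial W_n$, then $\Q'(D(x))=\kappa_d\int(h-t)_+^{d/2}\nu(\d t)$. Hence
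\[
\liminf_{n\to\infty}\frac{\E[\Delta]}{\e|W_n|}\ge\int\Big(\kappa_d\int_{(-\infty,z]}(h-t)_+^{d/2}\,\G(\d h)-1\Big)\nu(\d t).
\]
As $t\to-\infty$, the integrand is $(\G((-\infty,z])+o(1))V(t)$. Since $\F$ is unbounded below, $\G((-\infty,z])>0$. The claim follows for large $K$.

\emph{First moment, weighted case.} For $x=(0,h)$, write $L:=L(x,u)$ and $B:=D(x)\cup D(u,L)$. We use the Mecke formula, the inequality $e^{-s}\ge1-s$, and the bound $\int|B_t|\,\nu(\d t)$ on the $\Q'$-measure of every spatial translate of $B$. They give
\begin{equation}\label{eq:gain}
\frac{\E[\Delta]}{\e|W_n|}\ge\int\Big(\E[A_{(0,t)}]-\int_{(-\infty,z]}\int e^{-\Q(B)}|B_t|\,\d u\,\F(\d h)\Big)\nu(\d t)-O(\e).
\end{equation}
The error term is finite by the domination below, since $\d\nu/\d\F$ is bounded and has compact support.

The image of $\d u\,\F(\d h)$ under $L$ has distribution function $\Q(\cdot)$. So its image under $\Q(L)$ is Lebesgue measure on $(0,\infty)$. For $t\le-1$, \eqref{eq:Qlow} gives
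\[
e^{-\Q(B)}|B_t|/V(t)\le2e^{-\Q(L)}(1+L_+)^{d/2}\le Ce^{-\Q(L)}(1+\Q(L)),
\]
and the right-hand side is integrable. Moreover, $|B_t|/V(t)\to1$ as $t\to-\infty$. The inner double integral in \eqref{eq:gain} is therefore $(\vartheta+o(1))V(t)$, where
\[
\vartheta:=\int_{(-\infty,z]}\int e^{-\Q(B)}\,\d u\,\F(\d h)<\int_\R\int e^{-\Q(L)}\,\d u\,\F(\d h)=1.
\]
The inequality is strict because, for $u\ne0$, every section of $D(x)\setminus D(u,L)$ below level $h$ has positive volume, and $\F$ is unbounded below.

On the other hand, if $\|u\|^2\le|t|-\sqrt{|t|}$, then $L((0,t),u)\le-\sqrt{|t|}$. Hence
\[
\E[A_{(0,t)}]\ge\kappa_d\big(|t|-\sqrt{|t|}\big)^{d/2}e^{-2\Q(-\sqrt{|t|})}=(1-o(1))V(t)\qquad\text{as }t\to-\infty.
\]
For large $K$, the integrand in \eqref{eq:gain} is thus at least $\frac12(1-\vartheta)V(t)$ on the support of $\nu$. This completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:emb}}\label{app}

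We remove ties by writing each mark as $q(t)$, where $q$ is the quantile function of $\F$ and $t$ is uniform on $(0,1)$. We call $t$ the time of the point, and regard functions of the mark as functions of time. Give each point of $\RR$ an independent uniform label $s\in[0,1]$. Add an independent Poisson process of auxiliary points on $[0,\infty)\times(0,1)$ with intensity $\alpha$. Together, these points form a Poisson process $\mathcal N$ on $E\times(0,1)$, where $E$ is the disjoint union of $\R^d\times[0,1]$ and $[0,\infty)$. Its intensity is $\alpha$ times Lebesgue measure.

Put $p:=m/\max\{U,m\}$ and
\[
S_t:=\{(v,s):v\in W_n,\ \theta(v,q(t))=1,\ s\le p(t)\}\ \sqcup\ [0,(m(t)-U(t))_+]\subseteq E.
\]
The set $S_t$ is determined by the points of $\mathcal N$ before time $t$, and it has measure $m(t)$ for every configuration. Call a point $(e,t)\in\mathcal N$ \emph{selected} if $e\in S_t$. Let $\Pi$ be the process of the times of the selected points. It is finite, because $m$ is bounded.

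We claim that, for any $t_0\in[0,1)$ and any fixed configuration up to time $t_0$, the restriction of $\Pi$ to $(t_0,1)$ is Poisson with intensity $\alpha m(t)\,\d t$. This is the usual characterization of a Poisson process by its compensator. Indeed, for measurable $g\ge0$, put $X_t:=\exp(-\Pi(g\one_{(t_0,t]}))$. Then $X_t=1-\sum_{t'\in\Pi\cap(t_0,t]}X_{t'-}(1-e^{-g(t')})$, and the Mecke formula gives
\[
\E[X_t]=1-\alpha\int_{t_0}^t\E[X_{t'}]\,(1-e^{-g(t')})\,m(t')\,\d t'.
\]
The unique bounded solution is the Laplace functional of the asserted Poisson process. In particular, the marks of the selected points form a Poisson process with intensity $\alpha m\F$.

\emph{Proof of (1).} Let $T'$ be the part of $T$ that comes from selected points. Given $\RR$ with its times and labels, the marks of the selected auxiliary points form a Poisson process with intensity $\alpha(m-U)_+\F$. So the conditional expectation of $\tilde\Pi(f)$ is $(T'-\alpha\min\{U,m\}\F)(f)$. By Jensen's inequality,
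\[
\E\|T'-\alpha\min\{U,m\}\F\|_\HH\le\Phi(\alpha m\F,\HH).
\]
The remaining part of $T-\alpha U\F$ is the difference of the nonnegative measures $T-T'$ and $\alpha(U-m)_+\F$. By the Mecke formula, both have mean $\alpha\E[(U-m)_+]\F$. This proves (1).

\emph{Proof of (2).} Now let $T'$ be the part of $T^\zeta$ that comes from selected points. Let $\Pi_{<t}$ be the restriction of $\Pi$ to $(0,t)$, and put
\[
\rho(t,\Pi_{<t}):=\E[p(t)Y(t)\mid\Pi_{<t}]/m(t).
\]
Insert a selected point at time $t$. By the claim above, the resulting process of selected times is $\Pi_{<t}+\delta_t+\Pi'$, where $\Pi'$ has the law of $\Pi$ on $(t,1)$ and is independent of the past. For bounded measurable $\chi$, the Mecke formulas for $\mathcal N$ and for $\Pi$ therefore give
\begin{align*}
\E[T'(f)\chi(\Pi)]&=\int_0^1f(t)\,\E\big[p(t)Y(t)\chi(\Pi_{<t}+\delta_t+\Pi')\big]\,\d t\\
&=\int_0^1f(t)m(t)\,\E\big[\rho(t,\Pi_{<t})\chi(\Pi+\delta_t)\big]\,\d t
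=\E\Big[\chi(\Pi)\sum_{t\in\Pi}f(t)\rho(t,\Pi_{<t})\Big].
\end{align*}
Since $\E[\Pi(af)]=\E[T^\zeta(f)]$, it follows that
\[
\tilde\Pi(af)=\E[\tilde T^\zeta(f)\mid\Pi]-\sum_{t\in\Pi}f(t)\big(\rho(t,\Pi_{<t})-a(t)\big)-\E[(T^\zeta-T')(f)\mid\Pi].
\]
Take the supremum of the absolute value over $\HH$, and then expectations. The first term contributes at most $\E\|\tilde T^\zeta\|_\HH$. The second contributes at most $\int\Psi\,\E|pY-\E Y|\,\d\F$. The third contributes at most $\int\Psi\,\E[Y-pY]\,\d\F$, which obeys the same bound. Finally, $m(1-p)\le(U-m)_+$, so that
\[
|pY-\E Y|\le|Y-\E Y|+(1-p)\E Y\le|Y-\E Y|+a(U-m)_+.
\]
This proves (2). \qed

\end{document}
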